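\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The homological threshold of percolation\\ on quasi-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

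\begin{abstract}
We consider bond percolation on finite graphs that are locally isomorphic to an infinite quasi-transitive graph, and whose first homology has dimension proportional to their size. For self-dual hyperbolic tilings, Delfosse and Z\'emor showed that the threshold $p_h$ for the appearance of homology is an upper bound on the critical probability $p_c$. We prove that $p_h=p_c$ without any planarity assumption, as conjectured by Woolls and Pryadko, and that above $p_c$ the homology per vertex has order $(p-p_c)^3$. In the vertex-transitive case we compute it exactly, in terms of the infinite graph alone, on an interval that extends beyond $p_c$.
\end{abstract}

\section{Introduction}

Let $\G=(\V,\mathcal E)$ be an infinite, connected, locally finite simple graph. We assume that it is \emph{quasi-transitive}, meaning that its automorphism group has finitely many orbits on $\V$. In bond percolation each edge is \emph{open} with probability $p$, independently of the others, and the connected components of the open subgraph are called \emph{clusters}. Infinite clusters appear when $p$ crosses the \emph{critical probability} $p_c=p_c(\G)$.

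Delfosse and Z\'emor \cite{DZ} related $p_c$ to homology when $\G$ is the self-dual tiling $G(m)$ of the hyperbolic plane by $m$-gons, $m\geq5$. They percolate on finite tilings that are locally isomorphic to $G(m)$, and show that for $p\leq 1/2$ the dimension of the homology carried by the open edges, divided by the total number of edges, is asymptotically $p-\frac2m+D(p)$. Here
\begin{equation}\label{eq:D}
D(p)=\frac2m\sum_{C}\frac{p^{|E(C)|}(1-p)^{|\partial C|}-(1-p)^{|E(C)|}p^{|\partial C|}}{|V(C)|},
\end{equation}
the sum is over the finite connected subgraphs $C$ of $G(m)$ through a fixed vertex, and $\partial C$ consists of the edges that touch $C$ without belonging to it. Their main theorem is that $p_c\leq p_h$, where $p_h$ is the largest parameter at which this density vanishes. Truncating the series, they obtain $p_c(G(5))<0.30$, and they conjecture that $p_c=p_h$.

Mertens and Moore \cite{MM} later gave two-sided bounds by other methods, and the numerical estimate $p_c(G(5))\approx0.25416$. Woolls and Pryadko \cite{WP} proved that $p_c=p_h$ for dual pairs of transitive planar graphs, which settles the conjecture of \cite{DZ}. They also defined the homological threshold, which they denote by $p_H^0$, for finite graphs covered by any quasi-transitive graph, and conjectured that it equals $p_c$ whenever $\G$ is nonamenable. A related link between percolation and the first $\ell^2$-Betti number is due to Gaboriau \cite{Ga}.

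Our purpose is to remove planarity, both from the determination of the threshold and from the computation of the homology. On a surface, duality turns the dimension of the homology into a count of clusters, which is a local quantity. Without a dual graph, nothing obviously local decides whether a long open cycle is a boundary. We show that, near $p_c$, long open boundaries are too rare to matter. Our standing assumption is that the finite graphs have \emph{positive rate}: the dimension of their homology is at least proportional to their size. This cannot be avoided, since a subgraph carries no more homology than the whole graph.

\paragraph{Outline and results:}
Sections~\ref{sec:homology} and~\ref{sec:perco} contain definitions and background. We write $h_t(p)$ for the expected dimension, per vertex, of the homology carried by the open edges of the $t$-th finite graph.

In Section~\ref{sec:threshold} we prove that for every quasi-transitive graph and every family of finite versions of positive rate,
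\[
p_h=p_c
\]
(Theorem~\ref{theo:threshold}). This is the conjecture of \cite{WP} on $p_H^0$. The proof is elementary.

Section~\ref{sec:cubic} determines the order of the transition, in the same generality. By Theorem~\ref{theo:cubic},
\[
c\,(p-p_c)^3\leq\liminf_t h_t(p)\leq\limsup_t h_t(p)\leq C\,(p-p_c)^3\qquad(p\geq p_c).
\]
Hutchcroft \cite{Hu20} found the same exponent for the density of trifurcation points. The new part is the lower bound, which has to hold whatever the boundaries are.

Section~\ref{sec:exact} contains our main result, Theorem~\ref{theo:exact}. When $\G$ and its finite versions are vertex-transitive, there is $p_1>p_c$ such that for all $p\leq p_1$,
\begin{equation}\label{eq:main}
\lim_t h_t(p)=\frac12\sum_{e\ni o}\int_0^p\psi_e(s)\,ds .
\end{equation}
Here $o$ is a vertex of $\G$, and $\psi_e(s)$ is the probability, at parameter $s$, that the endpoints of $e$ lie in two distinct infinite clusters once $e$ is deleted. This is the counterpart of \eqref{eq:D}. The right-hand side depends neither on the finite graphs nor on their rate. Theorems~\ref{theo:cubic} and~\ref{theo:exact} use the $\ell^2$-boundedness of critical percolation, proved for hyperbolic graphs by Hutchcroft \cite{Hu19} and for all nonamenable quasi-transitive graphs in the recent preprint \cite{OA}.

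Section~\ref{sec:Gm} returns to $G(m)$. We show that the upper bound of \cite{DZ} obtained from subgraphs with at most $j$ edges exceeds $p_c$ by an amount of order exactly $j^{-1/2}$. Section~\ref{sec:conclusion} gathers the results in Theorem~\ref{theo:final}, and shows that neither the symmetry nor the restriction on $p$ can be dropped from \eqref{eq:main}.

\section{Finite versions of a graph and their homology}\label{sec:homology}

We denote by $d$ the maximum degree of $\G$. In any graph, $\Lambda_k(x)$ is the subgraph induced by the vertices at distance at most $k$ from $x$, rooted at $x$. A set of edges is identified with its indicator vector over $\F_2$ and called a \emph{chain}. Its \emph{endpoints} are the vertices that it meets an odd number of times. A \emph{cycle} is a chain without endpoints, and $Z(\w)$ is the space of cycles contained in the edge set $\w$.

\begin{defi}
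A \emph{family of finite versions} of $\G$ is a sequence of finite graphs $G_t=(V_t,E_t)$ and of subspaces $B_t\subset Z(E_t)$, whose elements are called \emph{boundaries}, such that for some integers $\ell_t\to\infty$:
\begin{itemize}
\item every ball of radius $\ell_t$ in $G_t$ is isomorphic to a ball of radius $\ell_t$ in $\G$;
\item every cycle contained in such a ball belongs to $B_t$.
\end{itemize}
The family is \emph{symmetric} if, for each $t$, the automorphisms of $G_t$ that preserve $B_t$ act transitively on $V_t$.
\end{defi}

The finite tilings of \cite{DZ}, with $B_t$ spanned by the faces, form a symmetric family. The setting of \cite{WP} is also included: there $\G$ covers $G_t$ with injectivity radius tending to infinity, and $B_t$ is spanned by the simple cycles whose lifts are closed.

Write $n=|V_t|$ and $Q_t=\F_2^{E_t}/B_t$. For $\w\subset E_t$, let $\gen\w$ be the subspace of $Q_t$ spanned by the edges of $\w$. The \emph{induced homology} $H(\w)$ is the image of $Z(\w)$ in $Q_t$, so that $H(\w)\simeq Z(\w)/(Z(\w)\cap B_t)$. Taking for $\w$ the set of open edges, we put
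\[
h_t(p)=\frac1n\,\Esp_p\dim H(\w),\qquad p_h=\sup\{p:\ h_t(p)\to0\},\qquad R=\liminf_t h_t(1).
\]
The function $h_t$ is nondecreasing. We call $R$ the \emph{rate} of the family. For the tilings of \cite{DZ}, Euler's formula gives $R=m/2-2$.

Let $\kappa(\w)$ be the number of components of $(V_t,\w)$. We have $\dim Z(\w)=|\w|-n+\kappa(\w)$ and $\dim\gen\w=|\w|-\dim(Z(\w)\cap B_t)$, hence
\begin{equation}\label{eq:dim}
\dim H(\w)=\dim\gen\w-n+\kappa(\w).
\end{equation}
Deleting an edge lowers $\dim H$ by at most one, and $H(E_t)\cap\gen\w=H(\w)$. We shall also use the following identity several times. If a chain $\xi_x$ is attached to each vertex $x$ of a cycle $z$, then
\begin{equation}\label{eq:gauge}
\sum_{e=xy\in z}(\xi_x+e+\xi_y)=z,
\end{equation}
because every vertex occurs an even number of times.

If $\dist(x,y)\leq\ell_t$, all the walks of length at most $\ell_t$ from $x$ to $y$ have the same class in $Q_t$. We denote it by $[x,y]$. For vertices at bounded distances and $t$ large, $[x,y]+[y,z]=[x,z]$.

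\section{Background on percolation}\label{sec:perco}

We write $x\lr y$ if $x$ and $y$ are in the same cluster, $K_x$ for the cluster of $x$, and $|K_x|$ for its number of vertices. On $\G$, let
\[
T_p(x,y)=\Prob_p(x\lr y),\qquad \chi_p=\max_x\sum_yT_p(x,y).
\]
Powers of $T_p$ are matrix powers. We use freely Russo's formula and the BK inequality \cite{Gr}, as well as the tree-graph inequality \cite{AN}
\begin{equation}\label{eq:tree}
\sum_z\Prob_p(x\lr y,\ x\lr z)\leq\chi_p\,T_p^2(x,y).
\end{equation}
If $\G$ is amenable, then for each $p$ there is almost surely at most one infinite cluster. If $\G$ is nonamenable, then $0<p_c<1$ and the simple random walk has spectral radius smaller than $1$. See \cite{LP} for these facts.

\begin{theo}[\cite{Hu19} if $\G$ is Gromov hyperbolic, {\cite[Theorem 1.1]{OA}} in general]\label{theo:L2}
If $\G$ is quasi-transitive and nonamenable, then $T_p$ is a bounded operator on $\ell^2(\V)$ for some $p>p_c$.
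\end{theo}

\begin{theo}[{\cite[Theorem 1.1 and Lemma 2.1]{Hu22}}]\label{theo:MF}
Suppose that $\G$ is quasi-transitive and that $T_p$ is bounded on $\ell^2(\V)$ for some $p>p_c$. There are $c,C>0$ such that, for every vertex $x$, every $j\geq1$ and every $p$ close enough to $p_c$,
\begin{equation}\label{eq:tail}
c\,j^{-1/2}e^{-C(p-p_c)^2j}\leq\Prob_p(j\leq|K_x|<\infty)\leq C\,j^{-1/2}e^{-c(p-p_c)^2j}.
\end{equation}
Moreover $\Prob_p(|K_x|=\infty)\leq C(p-p_c)$ for all $p\geq p_c$.
\end{theo}

Summing \eqref{eq:tail} over $j$ shows that $\chi_p$ has order $1/(p_c-p)$ as $p\uparrow p_c$. Our last tool is Friedgut's junta theorem, for biased product measures.

\begin{theo}[\cite{Fr}, see also {\cite[Chapter 10]{OD}}]\label{theo:junta}
For all $a,\alpha,I>0$ there is an integer $M$ with the following property. Let $E$ be a finite set, $q\in[a,1-a]$, and let $f:\{0,1\}^E\to\{0,1\}$ satisfy $\sum_e\Prob_q(e\text{ is pivotal for }f)\leq I$. Then $f$ coincides, with $\Prob_q$-probability at least $1-\alpha$, with a Boolean function of at most $M$ coordinates.
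\end{theo}

\section{Appearance of homology in a random subgraph}\label{sec:threshold}

\subsection{A local upper bound}

\begin{defi}
For an edge $e$ of $\G$, let $\psi_e(s)$ be the $\Prob_s$-probability that the endpoints of $e$ lie in two distinct infinite clusters of $\w\setminus e$. For $v\in\V$, set
\[
\beta_v(p)=\frac12\sum_{e\ni v}\int_0^p\psi_e(s)\,ds,\qquad\text{and}\qquad\beta(p)=\max_v\beta_v(p).
\]
\end{defi}

The next lemma shows that long boundaries account for the whole difference between $h_t$ and the average of the functions $\beta_v$. Let $\mathcal A_e^L$ be the event that the endpoints of $e$ are joined in $\w\setminus e$ by a path of length at most $L$. For $e\in E_t$, let $\mathcal B_e^L$ be the event that $e\in\gen{\w\setminus e}$ although $\mathcal A_e^L$ fails. For $x\in V_t$, let $\bar x$ be a vertex of $\G$ with the same ball of radius $\ell_t$.

\begin{lemma}\label{lemma:formula}
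There are numbers $\alpha_L\to0$ such that, for all $p$ and whenever $\ell_t\geq L+2$,
\[
\Big|\,h_t(p)-\frac1n\sum_{x\in V_t}\beta_{\bar x}(p)+\frac1n\sum_{e\in E_t}\int_0^p\Prob_s(\mathcal B_e^L)\,ds\,\Big|\leq\alpha_L .
\]
In particular $\limsup_th_t(p)\leq\beta(p)$.
\end{lemma}

\begin{proof}
Let $\kappa_L(\w)$ count the clusters with at most $L$ vertices. By \eqref{eq:dim}, the function $f(\w)=\dim\gen\w-n+\kappa_L(\w)$ differs from $\dim H(\w)$ by at most $n/L$. Also $f(\emptyset)=0$. The event $\mathcal A_e^L$ implies $e\in\gen{\w\setminus e}$, so
\[
f(\w\cup e)-f(\w\setminus e)=\Theta_e^L-\one[\mathcal B_e^L],\qquad
\Theta_e^L=1-\one[\mathcal A_e^L]-\Delta_e^L,
\]
where $\Delta_e^L=\kappa_L(\w\setminus e)-\kappa_L(\w\cup e)$. If $K,K'$ are the clusters of the endpoints of $e$ in $\w\setminus e$, then
\[
\Delta_e^L=\one[K\neq K']\,\big(\one[|K|\leq L]+\one[|K'|\leq L]-\one[|K|+|K'|\leq L]\big).
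\]
Thus $\Theta^L_e$ depends only on the ball of radius $L+2$ about an endpoint of $e$, and its expectation can be computed in $\G$. There, as $L\to\infty$, it converges boundedly to the indicator that $K$ and $K'$ are distinct and both infinite. Since $\G$ has finitely many orbits of edges, $\max_e\int_0^1|\Esp_s\Theta_e^L-\psi_e(s)|\,ds\to0$. It remains to integrate Russo's formula for $\Esp_sf$.
\end{proof}

\begin{coro}\label{coro:nonamenable}
We have $h_t(p)\to0$ for $p\leq p_c$. If $R>0$, then $\G$ is nonamenable.
\end{coro}

\begin{proof}
The function $\psi_e$ vanishes on $[0,p_c)$, and vanishes everywhere if $\G$ is amenable.
\end{proof}

\subsection{The threshold}

The converse comes from sprinkling, in the spirit of \cite{BNP}. No expansion is needed, because we only have to count linearly independent connections.

\begin{theo}\label{theo:threshold}
If $R>0$, then $\liminf_th_t(p)>0$ for every $p>p_c$. Hence $p_h=p_c$.
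\end{theo}

\begin{proof}
Take $p_0\in(p_c,p)$ and $\delta=p-p_0$. Let $\w_0,\w_1$ be independent percolations with parameters $p_0$ and $\delta$, so that $\w=\w_0\cup\w_1$ has parameter at most $p$. Choose $k$ such that every ball of radius $k$ in $\G$ meets an infinite cluster with $\Prob_{p_0}$-probability at least $1-R/(2d)$.

Fix $L$, and call a cluster of $\w_0$ \emph{large} if it has at least $L$ vertices. For every $x\in V_t$ within distance $k$ of a large cluster, choose a path $\xi_x$ of length at most $k$ from $x$ to a large cluster. Let $E'$ be the set of edges $xy$ for which $\xi_x$ and $\xi_y$ are defined. For $t$ large, $\Esp|E_t\setminus E'|\leq Rn/2$, so
\[
\Esp\dim H(E')\geq(h_t(1)-R/2)\,n .
\]
By \eqref{eq:gauge}, the span of the chains $\xi_x+e+\xi_y$, $e=xy\in E'$, contains $Z(E')$. We can therefore select among them, as a function of $\w_0$, a set $J$ that is linearly independent in $Q_t/\gen{\w_0}$ and has size at least $\dim H(E')-\dim H(\w_0)$. Let $J'$ consist of the members of $J$ contained in $\w_1$. Then $\Esp|J'|\geq\delta^{2k+1}\Esp|J|$.

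All the endpoints of these chains lie in large clusters, of which there are at most $n/L$. In the span of $J'$, the chains with an even number of endpoints in each large cluster form a subspace of dimension at least $|J'|-n/L$. Each of them becomes a cycle of $\w$ after adding a chain contained in $\w_0$. Therefore $\dim H(\w)-\dim H(\w_0)\geq|J'|-n/L$. Taking expectations,
\[
h_t(p)\geq\delta^{2k+1}(h_t(1)-R/2)-1/L .
\]
Let $t\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Growth of the homology above the threshold}\label{sec:cubic}

\begin{theo}\label{theo:cubic}
If $R>0$, there are $c,C>0$, depending only on $\G$ and $R$, such that for all $p\in[p_c,1]$,
\[
c\,(p-p_c)^3\leq\liminf_th_t(p)\leq\limsup_th_t(p)\leq C\,(p-p_c)^3 .
\]
\end{theo}

Here is the idea of the lower bound. At $p_c-\e$, the large clusters cover a proportion of order $\e$ of the graph. About $1/\e$ independent samples thus cover almost all of it and generate most of its homology. By symmetry between the samples, the contacts between just two of them have rank of order $\e^2n$. We fit these two samples into a single configuration and open a proportion of order $\e$ of the contacts. The last step uses the following lemma.

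\begin{lemma}\label{lemma:domination}
Consider a collection of paths, each with at most $k$ edges, such that every edge belongs to at most $M$ of them. Add each path independently with probability $\delta$ to a percolation of parameter $p$. If $a\leq p$ and $p'=p+Ma^{-k}\delta\leq1-a$ for some $a>0$, then the result is stochastically dominated by $\Prob_{p'}$.
\end{lemma}

\begin{proof}
Take a product measure with marginals in $[a,1-a]$, one path $\gamma$ and an increasing event. Condition on the edges outside $\gamma$. If the conditional event is trivial, its probability is not affected by changes on $\gamma$. Otherwise, adding $\gamma$ with probability $\delta$ raises its probability by at most $\delta$. Raising the marginals on $\gamma$ by $a^{-k}\delta$, while staying in $[a,1-a]$, raises it by at least $\delta$. This follows from Russo's formula, since some configuration on $\gamma$ has a pivotal edge and every configuration has probability at least $a^k$. Apply this to the paths one after the other.
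\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cubic}]
By Corollary~\ref{coro:nonamenable}, Theorems~\ref{theo:L2} and~\ref{theo:MF} apply. For $e=xy$ and $s\geq p_c$, conditioning on the cluster of $x$ gives
\[
\psi_e(s)\leq\Prob_s(|K_x|=\infty)\,\Prob_s(|K_y|=\infty)\leq C(s-p_c)^2 .
\]
The upper bound now follows from Lemma~\ref{lemma:formula}.

For the lower bound we fix below a small $\eta\in(0,1)$ and a large integer $r$. The constants $c_i,C_i$ depend only on $\G$ and $R$. Let $\e>0$ be small, let $t$ be large, and put
\[
p=p_c-\e,\qquad\sigma=\eta\e^2,\qquad T=T_p,\qquad\chi=\chi_p\leq C_1/\e .
\]

\medskip
\emph{Samples---}
A \emph{sample} is a percolation of parameter $p$ on $G_t$, together with an independent set of \emph{seeds} that contains each vertex independently with probability $\sigma$. By \eqref{eq:tail} there is $L=L(\e)$ such that $\Prob_p(\e^{-2}\leq|K_x|\leq L)\geq c_1\e$ for every $x$. Call a cluster, and its vertices, \emph{active} if its size is in this range and it contains a seed. Then
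\[
c_2\eta\e\leq\Prob(x\text{ is active})\leq\sigma\chi\leq C_1\eta\e .
\]
Choose one seed in each active cluster as its \emph{base point}. The expected number of base points is at most $C_1\eta\e^3n$. For each active vertex $x$, choose a simple open path $\xi_x$ from $x$ to its base point. These choices follow a fixed rule.

For every edge $xy$ of $G_t$, fix a vertex $z$ at distance $r$ from $x$. Let $\mathcal P$ be the set of all the pairs $(x,z)$ and $(y,z)$ so obtained. Thus $|\mathcal P|\leq dn$, and the vertices of a pair are at distance between $r-1$ and $r+1$. Given independent samples $i$ and $j$, let $\mathcal C_{ij}$ be the family of vectors
\[
\xi^i_a+[a,b]+\xi^j_b\in Q_t,
\]
indexed by the pairs $(a,b)\in\mathcal P$ with $a$ active in sample $i$ and $b$ active in sample $j$.

\medskip
\emph{Rank of the contacts---}
Take $2M$ independent samples, where $M=\lceil\log(6d/R)/(c_2\eta\e)\rceil$. When they exist, let $\xi_x$ be the path of $x$ in the first of the samples $1,\dots,M$ in which $x$ is active, and let $\zeta_x$ be defined likewise from the samples $M+1,\dots,2M$. Let $E'$ be the set of edges $e=xy$, with associated vertex $z$, for which $\xi_x$, $\xi_y$ and $\zeta_z$ exist. Then $\Esp|E_t\setminus E'|\leq3\cdot\frac{dn}2\cdot\frac R{6d}=Rn/4$. For $e\in E'$ we have, in $Q_t$,
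\[
\xi_x+e+\xi_y=(\xi_x+[x,z]+\zeta_z)+(\xi_y+[y,z]+\zeta_z).
\]
By \eqref{eq:gauge}, the $M^2$ families $\mathcal C_{ij}$ with $i\leq M<j$ together span a space containing $H(E')$, whose expected dimension is at least $Rn/2$. These families all have the same law. So for any two independent samples, now labelled $1$ and $2$,
\begin{equation}\label{eq:contacts}
\Esp\rank\mathcal C_{12}\geq\frac{Rn}{2M^2}\geq c_3\eta^2\e^2n .
\end{equation}

\medskip
\emph{Merging two samples---}
Let $\Xi$ be the set of vertices connected to a seed in sample $1$. Let $\w$ agree with sample $1$ on the edges that touch $\Xi$, and with sample $2$ on the other edges. For each set $X$, the event $\{\Xi=X\}$ depends only on the seeds of sample $1$ and on its edges touching $X$. Hence $\w$ has law $\Prob_p$.

Every path $\xi_a^1$ is open in $\w$, and so is every path $\xi_b^2$ that avoids $\Xi$. Call $(a,b)\in\mathcal P$ \emph{blocked} if it indexes a vector of $\mathcal C_{12}$ and $\xi_b^2$ meets $\Xi$. In that case there is a vertex $u\in\Lambda_L(b)$ such that $a,u\in\Xi$, and such that in sample $2$ there are edge-disjoint open paths from $u$ to $b$ and from $u$ to a seed. Since $p<p_c$, the probability of this event can be computed in $\G$, up to an error that tends to $0$ as $t\to\infty$, uniformly in the pair. According to whether $a$ and $u$ lie in different clusters or in the same one, the BK inequality and \eqref{eq:tree} give $\Prob(a,u\in\Xi)\leq(\sigma\chi)^2+\sigma\chi T^2(a,u)$. Therefore
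\begin{align*}
\Prob((a,b)\text{ is blocked})&\leq\sum_u\big((\sigma\chi)^2+\sigma\chi T^2(a,u)\big)\,T(u,b)\,\sigma\chi+o(1)\\
&\leq C_2\eta^2\e^2\big(\eta+T_{p_c}^3(a,b)\big)+o(1).
\end{align*}
By Theorem~\ref{theo:L2} the rows of $T_{p_c}^3$ are square-summable. By quasi-transitivity, $T^3_{p_c}(a,b)\to0$ uniformly as $\dist(a,b)\to\infty$. We now fix $\eta$ and $r$, independently of $\e$, so that the expected number of blocked pairs is at most half the right-hand side of \eqref{eq:contacts}. The unblocked vectors of $\mathcal C_{12}$ then contain a linearly independent set $J$ with $\Esp|J|\geq c_3\eta^2\e^2n/2$.

\medskip
\emph{Opening the contacts---}
Fix a geodesic for each pair of $\mathcal P$. Add each geodesic to $\w$ independently with probability $A\e$, where $A$ is a constant, and call the result $\w^+$. The members of $J$ whose geodesic is added are represented by chains that are contained in $\w^+$, are independent modulo $B_t$, and have all their endpoints among the base points of the two samples. In their span, being a cycle amounts to one linear condition per base point. Hence
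\[
\Esp\dim H(\w^+)\geq\big(Ac_3\eta^2/2-2C_1\eta\big)\e^3n\geq\e^3n
\]
if $A$ is large enough. The geodesics have length at most $r+1$, and the number of them through an edge is bounded in terms of $d$ and $r$. By Lemma~\ref{lemma:domination}, $\w^+$ is dominated by $\Prob_{p_c+C_3\e}$ when $\e$ is small. Thus $\liminf_th_t(p_c+C_3\e)\geq\e^3$. This is the lower bound near $p_c$, and monotonicity extends it to $[p_c,1]$.
\end{proof}

\section{Computation of the homology of symmetric families}\label{sec:exact}

In this section $\G$ is vertex-transitive, with a fixed vertex $o$. Then $\beta=\beta_o$ is the right-hand side of \eqref{eq:main}.

\begin{theo}\label{theo:exact}
Let $\G$ be vertex-transitive, and consider a symmetric family of finite versions of $\G$ with rate at least $R>0$. There is $p_1>p_c$, depending only on $\G$ and $R$, such that
\[
\lim_th_t(p)=\beta(p)\qquad\text{for all }p\in[0,p_1].
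\]
\end{theo}

By Lemma~\ref{lemma:formula}, we have to rule out long open boundaries. Write
\[
x\sim y\qquad\text{if}\qquad[x,y]\in\gen\w .
\]
This is an increasing event, and $\sim$ is an equivalence relation on every ball of radius $\ell_t/4$. If an open boundary contains a short path from $x$ to $y$, then the rest of that boundary witnesses $x\sim y$. So it will be enough to prove that $\sum_yT_p(x,y)\Prob(x\sim y)$ converges in the limit $t\to\infty$, for some $p>p_c$. We first obtain a spectral gap for the random walk with respect to $\sim$, and then pass from the random walk to percolation.

Let $A$ be the adjacency matrix and $P=\frac12(I+A/d)$ the lazy random walk, on $\G$ or on $G_t$. Since $\G$ is nonamenable, $P$ has norm $1-\lambda<1$ on $\ell^2(\V)$. Thus, for finitely supported $f$ on $\V$,
\begin{equation}\label{eq:kesten}
\sum_{x,y}P(x,y)(f(x)-f(y))^2\geq2\lambda\sum_xf(x)^2 .
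\end{equation}

\subsection{The limiting equivalence relation}

The function $\beta$ is continuous and vanishes at $p_c$. Fix $p_c<q_0<q_1<1$ with $\beta(q_1)\leq R/2$. We need parameters at which the relation $\sim$ varies slowly. The function
\[
\Phi_t(q)=\sum_{k=1}^{\ell_t}\frac{2^{-k}}{|\Lambda_k(x)|}\sum_{y\in\Lambda_k(x)}\Prob_q(x\sim y)
\]
takes values in $[0,1]$, and by symmetry it does not depend on $x$. Let $q(t)$ maximize $\Phi_t(q)-2q/(q_1-q_0)$ over $[q_0,q_1]$. Then $q(t)\leq(q_0+q_1)/2$. Every term of $\Phi_t$ is nondecreasing, so there are constants $C_k$, independent of $t$, such that
\begin{equation}\label{eq:slow}
\Prob_{q(t)+\delta}(x\sim y)-\Prob_{q(t)}(x\sim y)\leq C_k\delta
\end{equation}
whenever $\dist(x,y)\leq k\leq\ell_t$ and $0\leq\delta\leq(q_1-q_0)/2$.

Our value of $p_1$ will depend only on $\G$ and $R$, so we are free to pass to subsequences. We may thus assume that, under $\Prob_{q(t)}$, the isomorphism type of $(\Lambda_k(x),\sim)$ converges in law for every $k$. The limit is a random equivalence relation on $\V$, defined up to automorphisms fixing $o$, which we still denote by $\sim$.

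A function of this relation and of some vertices and classes is \emph{invariant} if it is Borel and is unchanged when an automorphism of $\G$ is applied to all its arguments. We omit the relation from the notation. As a local limit of finite graphs, our model satisfies the mass transport principle \cite{AL}: for invariant $f\geq0$,
\begin{equation}\label{eq:mtp}
\Esp\sum_yf(o,y)=\Esp\sum_yf(y,o).
\end{equation}
A function of a vertex $x$ is \emph{local} if, for some $k$, it depends only on the isomorphism type of $(\Lambda_k(x),\sim)$. A function of $x$ and of a class $c$ is local if, for some $k$, it vanishes unless $c$ meets $\Lambda_k(x)$ and depends only on the isomorphism type of $(\Lambda_k(x),\sim,c\cap\Lambda_k(x))$. Local functions also make sense on $G_t$ for $t$ large, and their expectations converge. We denote by $o'$ an independent step of the walk $P$ from $o$.

The next three lemmas give the properties of $\sim$ that we need. The first is an analogue of the cluster repulsion of H\"aggstr\"om, Peres and Schonmann \cite{HPS}.

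\begin{lemma}\label{lemma:repulsion}
Almost surely, for every $k$ and any two distinct classes, only finitely many vertices are within distance $k$ of both.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:mtp}, for some $k$ the following event has probability $\alpha>0$: there is $y\in\Lambda_{2k}(o)$ with $y\not\sim o$ such that infinitely many disjoint paths of length at most $2k$ join the classes of $o$ and $y$. Given a small $\delta>0$, choose $M$ with $(1-\delta^{2k})^M\leq1/2$. For $L$ large, with probability at least $\alpha/2$ there are such a vertex $y$ and $M$ such paths inside $\Lambda_L(o)$. This event is local. For $t$ large it therefore has $\Prob_{q(t)}$-probability at least $\alpha/3$ around a given $x\in V_t$.

Now open each edge of $G_t$ with an additional probability $\delta$. With conditional probability at least $1/2$, one of the $M$ paths becomes open, and then $x\sim y$. So \eqref{eq:slow} gives $\alpha/6\leq|\Lambda_{2k}(o)|\,C_{2k}\,\delta$, which is false for small $\delta$.
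\end{proof}

The second lemma would be a standard fact if $\sim$ were determined by nearby edges. Friedgut's theorem and symmetry make up for the lack of locality.

\begin{lemma}\label{lemma:poincare}
Every real local function $g$ satisfies $\Esp(g(o)-g(o'))^2\geq2\lambda\Var g(o)$.
\end{lemma}

\begin{proof}
On $G_t$, the value $g_x(\w)$ of $g$ at $x$ is a bounded function of boundedly many indicators $\one[a\sim b]$, with $a,b$ at bounded distance. By \eqref{eq:slow} and Russo's formula, each of these indicators has a bounded expected number of pivotal edges under $\Prob_q$, where $q=q(t)$. Expand $g_x$ in the orthonormal product basis of $L^2(\Prob_q)$, with coefficients $\hat g_x(S)$, $S\subset E_t$. The influences
\[
I_e(x)=\sum_{S\ni e}\hat g_x(S)^2=q(1-q)\,\Esp_q\big(g_x(\w\cup e)-g_x(\w\setminus e)\big)^2
\]
then satisfy $\sum_eI_e(x)\leq C$, with $C$ independent of $t$.

Fix $\alpha>0$. Theorem~\ref{theo:junta} gives $M$, independent of $t$, and a set $J$ of at most $M$ edges with $\sum_{S\not\subset J}\hat g_x(S)^2\leq\alpha$. We replace $J$ by the canonical set $J_x=\{e:I_e(x)\geq\alpha/M\}$, which has at most $M'=CM/\alpha$ elements. Let $\tilde g_x$ be the part of the expansion of $g_x$ indexed by the subsets of $J_x$. Then
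\[
\Esp_q(g_x-\tilde g_x)^2\leq\alpha+\sum_{e\in J\setminus J_x}I_e(x)\leq2\alpha .
\]
The number of sets $J_x$ containing a given edge is constant along the orbit of that edge under the symmetries of $(G_t,B_t)$. This orbit covers $V_t$, so it has at least $n/2$ elements. Hence every edge lies in at most $2M'$ sets $J_x$.

It follows that for $S\neq\emptyset$, the function $f_S(x)=\hat g_x(S)\one[S\subset J_x]$ is supported on at most $2M'$ vertices. For $t$ large, each connected component of this support lies, with its neighbours, in a ball of radius $\ell_t$. So $f_S$ satisfies \eqref{eq:kesten} on $G_t$. Summing over $S\neq\emptyset$,
\[
\frac1n\sum_{x,y}P(x,y)\,\Esp_q(\tilde g_x-\tilde g_y)^2\geq\frac{2\lambda}n\sum_x\Var\tilde g_x .
\]
Let $t\to\infty$ and then $\alpha\to0$.
\end{proof}

The third lemma is where the rate enters.

\begin{lemma}\label{lemma:choice}
Suppose that every vertex $x$ selects a class $c(x)$, in such a way that $\one[c=c(x)]$ is a local function. Then $\Prob(c(o)\neq c(o'))\geq R/(2d)$.
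\end{lemma}

\begin{proof}
Apply the selection rule in $G_t$, and let $\xi_x$ be a path of bounded length from $x$ to the class selected by $x$. Let $E'$ be the set of edges whose two endpoints select the same class. For $e=xy\in E'$ we have $\xi_x+e+\xi_y\in\gen\w$. By \eqref{eq:gauge}, $H(E')\subset H(E_t)\cap\gen\w=H(\w)$. Therefore
\[
\frac1n\,\Esp_{q(t)}|E_t\setminus E'|\geq h_t(1)-h_t(q_1).
\]
The left-hand side tends to $d\,\Prob(c(o)\neq c(o'))$. By Lemma~\ref{lemma:formula}, the lower limit of the right-hand side is at least $R-\beta(q_1)\geq R/2$.
\end{proof}

\subsection{A spectral gap}

We use the Hilbert space behind the co-spectral radius of Ab\'ert, Fraczyk and Hayes \cite{AFH}; see \cite{Ha} for its relation to co-amenability. Let $\mathcal H$ be the space of invariant real functions $F_x(c)$ of a vertex and a class such that
\[
\|F\|^2=\Esp|F_o|^2<\infty,\qquad\text{where }|F_x|^2=\sum_cF_x(c)^2 .
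\]
Local functions are dense in $\mathcal H$, by martingale convergence. A \emph{kernel} is a deterministic invariant function $\Gamma:\V^2\to[0,\infty]$. We write $|\Gamma|_1=\sum_y\Gamma(o,y)$ and
\[
(\Gamma F)_x(c)=\sum_y\Gamma(x,y)F_y(c),\qquad\|\Gamma\|_*=\sup\{\|\Gamma F\|:\ F\geq0,\ \|F\|\leq1\}.
\]
The norm $\|\cdot\|_*$ is monotone, countably subadditive and submultiplicative. By Cauchy--Schwarz and \eqref{eq:mtp}, $\|\Gamma\|_*\leq|\Gamma|_1$. Testing against the unit vector $F_x(c)=\one[x\in c]$ gives
\begin{equation}\label{eq:test}
\Esp\sum_y\Gamma(o,y)\one[o\sim y]\leq\|\Gamma\|_* .
\end{equation}

\begin{prop}\label{prop:gap}
We have $\|P\|_*\leq\rho$, where $\rho=1-\dfrac{\lambda^2R}{432\,d}$.
\end{prop}

\begin{proof}
By \eqref{eq:mtp} and laziness, $P$ is self-adjoint and positive semidefinite on $\mathcal H$. It therefore suffices to take a local $F\geq0$ with $\|F\|=1$, to write $\langle F,PF\rangle=1-\delta$, and to show that $\delta\geq1-\rho$. Note that $\Esp|F_o-F_{o'}|^2=2\delta$.

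We first normalize $F$. Lemma~\ref{lemma:poincare}, applied to $g(x)=|F_x|$, gives $\Var g(o)\leq\delta/\lambda$. Since $\Esp g(o)^2=1$, we get $\Esp g(o)\geq(\Esp g(o))^2\geq1-\delta/\lambda$, hence $\Esp(g(o)-1)^2\leq2\delta/\lambda$. Let $U_x=F_x/|F_x|$, or let $U_x$ be the indicator of the class of $x$ if $F_x=0$. Then $U$ is local and $|U_x-F_x|=|g(x)-1|$. By the triangle inequality,
\[
\delta_1:=\Esp|U_o-U_{o'}|^2\leq18\,\delta/\lambda .
\]

Next we show that $U_x$ is concentrated on one class. For classes $c\neq c'$, put $W_x(c,c')=U_x(c)U_x(c')$. Then
\[
|W_x-W_y|^2\leq|U_x\otimes U_x-U_y\otimes U_y|^2\leq2|U_x-U_y|^2 .
\]
By Lemma~\ref{lemma:repulsion}, each function $x\mapsto W_x(c,c')$ has finite support, so it satisfies \eqref{eq:kesten}. Discard the pairs $(c,c')$ for which this support is empty. For the others, let $\nu_{cc'}$ be the uniform probability on it. By \eqref{eq:mtp}, every invariant $f\geq0$ satisfies
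\[
\Esp\sum_{c,c'}f(o,c,c')=\Esp\sum_{c,c'}\nu_{cc'}(o)\sum_xf(x,c,c').
\]
Applying this to the two sides of \eqref{eq:kesten} yields $2\lambda\,\Esp|W_o|^2\leq\Esp|W_o-W_{o'}|^2\leq2\delta_1$. As $|W_o|^2=1-\sum_cU_o(c)^4\geq1-\max_cU_o(c)^2$, we obtain
\[
\Prob\big(\max_cU_o(c)^2\leq3/4\big)\leq4\delta_1/\lambda .
\]

Finally, let $c(x)$ be the class with $U_x(c)^2>3/4$ if there is one, and the class of $x$ otherwise. If two vertices $x,y$ are both in the first case and $c(x)\neq c(y)$, then $|U_x-U_y|^2\geq2-\sqrt3>1/4$. Lemma~\ref{lemma:choice} now gives
\[
\frac R{2d}\leq\Prob(c(o)\neq c(o'))\leq\frac{8\delta_1}\lambda+4\delta_1\leq\frac{216\,\delta}{\lambda^2}.\qedhere
\]
\end{proof}

\subsection{From the random walk to percolation}

We now show that most nearly critical connections contain many pivotal segments that are distributed like a long random walk. This transfers the spectral gap to $T_p$. Weighted counts of pivotal paths are also used in \cite{OA}, to bound the norm on $\ell^2(\V)$. The final sprinkling step is taken from \cite{Hu19}.

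\begin{prop}\label{prop:transfer}
There is $p_2>p_c$, depending only on $\G$ and $\rho$, such that $\|T_{p_2}\|_*<\infty$.
\end{prop}

\begin{proof}
Fix an integer $r\geq1$ and $\eta>0$. Let $p\in[p_c/2,p_c)$, $T=T_p$ and $\chi=\chi_p$. Constants denoted by $C_r$ depend only on $\G$ and $r$. In this proof $\Prob$ and $\Esp$ refer to percolation of parameter $p$ on $\G$.

\medskip
\emph{Counting pivotal walks---}
A lazy walk $\gamma=(\gamma_0,\dots,\gamma_r)$ has weight $w(\gamma)=\prod_iP(\gamma_{i-1},\gamma_i)$. We also write $\gamma$ for its set of edges. Let
\[
\mathcal D(x,\gamma,y)=\{x\lr\gamma_0,\ \gamma_r\lr y,\ x\nlr y\},
\]
and define
\[
N_{xy}(\w)=\sum_{\gamma\subset\w}\ \sum_{S\subset\gamma}w(\gamma)\Big(\frac{1-p}p\Big)^{|S|}\one\big[\w\setminus S\in\mathcal D(x,\gamma,y)\big].
\]
This quantity is symmetric in $x$ and $y$, vanishes unless $x\lr y$, and depends only on the open subgraph $K_x$. The factor $((1-p)/p)^{|S|}$ is the change in probability caused by closing the edges of $S$. So for every function $\varphi\geq0$,
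\begin{equation}\label{eq:change}
\Esp[N_{xy}\,\varphi]=\sum_\gamma w(\gamma)\,\Esp\big[\one_{\mathcal D(x,\gamma,y)}(\w)\,\varphi(\w\cup\gamma)\big].
\end{equation}
With $\varphi=1$, the BK inequality gives $\Esp N_{xy}\leq(TP^rT)(x,y)$. Let
\[
T'(x,y)=\Prob(x\lr y,\ N_{xy}\leq\eta\chi).
\]
By Markov's inequality $T\leq T'+(\eta\chi)^{-1}TP^rT$, and Proposition~\ref{prop:gap} yields
\begin{equation}\label{eq:split}
\|T\|_*\leq|T'|_1+\chi\rho^r/\eta .
\end{equation}
We shall bound $|T'|_1$ by gluing together two connections that have few pivotal walks.

\medskip
\emph{Subadditivity---}
Let $Y_u$ be the set of vertices that lie on a simple open path from $u$ to a vertex of $\Lambda_r(u)$. We claim that if $\w\in\mathcal D(x,\gamma,y)$, $u=\gamma_0$ and $v=\gamma_r$, then
\begin{equation}\label{eq:subadd}
N_{xy}(\w\cup\gamma)\leq N_{xu}(\w)+N_{vy}(\w)+C_r\big(1+|Y_u(\w)|+|Y_v(\w)|\big).
\end{equation}
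Consider the nonzero terms $(\gamma',S)$ of $N_{xy}(\w\cup\gamma)$. Those for which $\gamma'$ visits a given vertex contribute at most $(r+1)p^{-r}$. So we may assume that $\gamma'$ visits no vertex of $\gamma$, $Y_u$ or $Y_v$. Then $\gamma'\subset\w$. Since removing $S$ separates $x$ from $y$, the walk $\gamma'$ lies in $K_u(\w)$ or in $K_v(\w)$. By symmetry, suppose that it lies in $K_u(\w)$.

In $(\w\cup\gamma)\setminus S$, all the vertices of $\gamma$ are joined to $y$, so none is joined to $x$. Hence $x\lr\gamma'_0$ and $x\nlr u$ in $\w\setminus S$. Moreover $\gamma'_r$ is joined to $\gamma$ in $(\w\cup\gamma)\setminus S$, so it is joined in $\w\setminus S$ to some vertex $u'$ of $\gamma$. This vertex belongs to $K_u(\w)\cap\Lambda_r(u)$. A simple $\w$-open path from $u$ to $u'$ stays in $Y_u$ and thus avoids $S$. Therefore $\w\setminus S\in\mathcal D(x,\gamma',u)$, and $(\gamma',S)$ contributes to $N_{xu}(\w)$. This proves \eqref{eq:subadd}.

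The error term is small on average. Suppose that $z$ lies on a simple open path from $u$ to $u'$, and that $x\lr u$. An open path from $x$ first meets the former path either before or after $z$. Applying the BK inequality in both cases,
\begin{equation}\label{eq:Y}
\Esp\big[|K_u|\,|Y_u|\big]\leq2\chi\sum_{u'\in\Lambda_r(u)}T^3(u,u')\leq C_r\chi,
\end{equation}
where the last inequality uses Theorem~\ref{theo:L2}.

\medskip
\emph{Gluing---}
Let $M_u$ be the number of $x\in K_u$ with $N_{xu}\leq\eta\chi$ if $|Y_u|\leq\sqrt\chi$, and let $M_u=0$ otherwise. This is a function of the subgraph $K_u$. By \eqref{eq:Y}, its mean $b$ satisfies
\[
b\geq|T'|_1-C_r\sqrt\chi .
\]
Take $p$ so close to $p_c$ that $C_r(1+2\sqrt\chi)\leq\eta\chi$. We apply \eqref{eq:change} with $\varphi=\one[N_{oy}\leq3\eta\chi]$, move the root to $\gamma_0$ by \eqref{eq:mtp}, and then use \eqref{eq:subadd}:
\begin{align*}
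3\eta\chi^2\geq\sum_y\Esp\big[N_{oy}\one[N_{oy}\leq3\eta\chi]\big]
&=\sum_{\gamma:\,\gamma_0=o}w(\gamma)\sum_{x,y}\Prob\big(\mathcal D(x,\gamma,y),\ N_{xy}(\w\cup\gamma)\leq3\eta\chi\big)\\
&\geq\sum_vP^r(o,v)\,\Esp\big[M_oM_v\one[o\nlr v]\big].
\end{align*}
If $C\ni o$ and $C'\ni v$ are vertex-disjoint finite connected subgraphs, then
\[
\Prob(K_o=C,\ K_v=C')\geq\Prob(K_o=C)\,\Prob(K_v=C'),
\]
because an edge that is involved in both events is closed in both. Let $K'_v$ be the cluster of $v$ in an independent percolation. By the last inequality and \eqref{eq:tree},
\[
\Esp\big[M_oM_v\one[o\nlr v]\big]\geq b^2-\Esp\big[|K_o|\,|K'_v|\,|K_o\cap K'_v|\big]\geq b^2-\chi^2T^4(o,v).
\]
If $\tau$ is the norm of $T_{p_c}$ on $\ell^2(\V)$, then $\sum_vP^r(o,v)T^4(o,v)\leq(1-\lambda)^r\tau^4$. Hence $b^2\leq(3\eta+(1-\lambda)^r\tau^4)\chi^2$, and \eqref{eq:split} becomes
\[
\frac{\|T\|_*}\chi\leq\sqrt{3\eta+(1-\lambda)^r\tau^4}+\frac{\rho^r}\eta+\frac{C_r}{\sqrt\chi}.
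\]
Let $p\uparrow p_c$, then $r\to\infty$, then $\eta\to0$. Since $\chi_p$ has order $1/(p_c-p)$, we obtain
\begin{equation}\label{eq:littleo}
\e\,\|T_{p_c-\e}\|_*\to0\qquad\text{as }\e\to0,
\end{equation}
at a rate that depends only on $\G$ and $\rho$.

\medskip
\emph{Crossing the critical point---}
Let $p=p_c-\e$. Percolation of parameter $p_c+\e$ is obtained from percolation of parameter $p$ by adding each edge with probability $\delta=2\e/(1-p)$. Cutting a simple open path at its added edges and applying the BK inequality gives
\[
T_{p_c+\e}\leq\sum_{j\geq0}\delta^j\,T_p(AT_p)^j .
\]
By \eqref{eq:littleo}, $\delta d\,\|T_p\|_*<1$ for small $\e$, and the series then converges in $\|\cdot\|_*$.
\end{proof}

\subsection{Absence of long boundaries}

\begin{proof}[Proof of Theorem~\ref{theo:exact}]
Let $p_1=\min(p_2,q_0)$ and $0<s\leq p_1$. Fix $k\geq1$ and $L\geq|\Lambda_k(o)|$, and let $t$ be large. Let $e$ be an edge of $G_t$ and $x$ one of its endpoints. Suppose that $\mathcal B_e^L$ holds and that $e$ is open. These two events are independent.

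There is then a boundary $z\in B_t$ with $e\in z\subset\w$. As $z$ is a cycle, $z\setminus e$ contains a simple path between the endpoints of $e$. This path has length greater than $L$, so it leaves $\Lambda_k(x)$. Let $\gamma$ be its initial segment, from $x$ to the first vertex $y$ at distance $k$ from $x$. Since $z=0$ in $Q_t$, the chain $z\setminus\gamma$ has the same class as $\gamma$, namely $[x,y]$. The disjoint open sets $\gamma$ and $z\setminus\gamma$ are therefore witnesses for the increasing events $\{x\lr y\text{ in }\Lambda_k(x)\}$ and $\{x\sim y\}$. By the BK inequality, and since $s\leq q(t)$,
\[
s\,\Prob_s(\mathcal B_e^L)\leq\sum_{y:\,\dist(x,y)=k}\Prob_s\big(x\lr y\text{ in }\Lambda_k(x)\big)\,\Prob_{q(t)}(x\sim y).
\]
The right-hand side is the expectation of a local function. Hence
\[
\limsup_t\ \max_e\ s\,\Prob_s(\mathcal B_e^L)\leq\Esp\sum_{y:\,\dist(o,y)=k}T_{p_2}(o,y)\one[o\sim y].
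\]
By \eqref{eq:test} and Proposition~\ref{prop:transfer}, these bounds are summable over $k$, so they tend to $0$. Thus $\lim_L\limsup_t\max_e\Prob_s(\mathcal B_e^L)=0$ for every $s\in(0,p_1]$. The theorem follows from Lemma~\ref{lemma:formula} and Fatou's lemma.
\end{proof}

\section{Accuracy of the homological bounds for the lattice $G(m)$}\label{sec:Gm}

Let $m\geq5$. For the finite tilings of \cite{DZ} and $0<p\leq1/2$, Lemma~4.3 and Theorem~5.3 of that paper give
\[
\limsup_th_t(p)=\frac m2\Big(p-\frac2m+D(p)\Big).
\]
Let $D_j(p)$ be the sum \eqref{eq:D} restricted to the subgraphs with at most $j$ edges. The explicit bounds of \cite{DZ} are the roots $p_h(j)\in(0,1/2]$ of the equation $p-\frac2m+D_j(p)=0$. The cubic law determines how fast they converge.

\begin{theo}\label{theo:Gm}
There are $c,C>0$, depending only on $m$, such that for all large $j$ every such root satisfies
\[
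\frac c{\sqrt j}\leq p_h(j)-p_c(G(m))\leq\frac C{\sqrt j}.
\]
\end{theo}

\begin{proof}
Every finite connected subgraph of $G(m)$ satisfies $|\partial C|>|E(C)|$, by \cite[Lemma 5.4]{DZ}. So the terms of \eqref{eq:D} are positive for $0<p<1/2$, and a root $p=p_h(j)$ lies in $(p_c,2/m]$. As $p/(1-p)\leq2/3$, the term indexed by $C$ is between $1/3$ and $1$ times $\Prob_p(K_o=C)/|V(C)|$. Put $\e=p-p_c$. At the root we have $p-\frac2m+D(p)=D(p)-D_j(p)$. By Theorem~\ref{theo:cubic}, $\e^3$ is therefore within constant factors of
\[
\Sigma_j=\Esp_p\Big[\frac{\one[\,j<|E(K_o)|<\infty\,]}{|K_o|}\Big].
\]
We have $|K_o|-1\leq|E(K_o)|\leq m|K_o|/2$. In particular $\Sigma_j\leq m/(2j)$, so $\e\to0$ and \eqref{eq:tail} applies. Its upper bound gives $\Sigma_j=O(j^{-3/2})$, that is $\e=O(j^{-1/2})$.

Since $\e^2j$ is now bounded, \eqref{eq:tail} also gives $\Prob_p(j+2\leq|K_o|\leq Mj)\geq c'j^{-1/2}$ for a large enough constant $M$. Hence $\Sigma_j\geq c'j^{-3/2}/M$, which is the lower bound.
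\end{proof}

This slow convergence is consistent with the gap between the bound $p_h(8)\approx0.29997$ of \cite{DZ} for $G(5)$ and the numerical value $0.25416$ of \cite{MM}.

\section{Concluding comments}\label{sec:conclusion}

Corollary~\ref{coro:nonamenable} and Theorems~\ref{theo:threshold}, \ref{theo:cubic} and~\ref{theo:exact} combine as follows.

\begin{theo}\label{theo:final}
Let $\G$ be a quasi-transitive graph with a family of finite versions of rate $R>0$. Then $p_h=p_c$. More precisely, $h_t(p)\to0$ for $p\leq p_c$, and
\[
c\,(p-p_c)^3\leq\liminf_th_t(p)\leq\limsup_th_t(p)\leq C\,(p-p_c)^3\qquad\text{for }p\geq p_c .
\]
If $\G$ is vertex-transitive and the family is symmetric, then
\[
\lim_th_t(p)=\frac12\sum_{e\ni o}\int_0^p\psi_e(s)\,ds\qquad\text{for }p\leq p_1 .
\]
The constants $c,C>0$ and $p_1>p_c$ depend only on $\G$ and $R$.
\end{theo}

None of the restrictions can simply be deleted. If $h_t(1)\to0$, then $p_h=1$ whatever the value of $p_c$.

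Without symmetry the exact formula can fail. Take two disjoint copies of a symmetric family of positive rate, and declare every cycle of the second copy to be a boundary. The rate stays positive, but $h_t(p)\to\beta(p)/2$ near $p_c$.

The formula need not hold on all of $[0,1]$ either. Let $\G$ be the $6$-regular tree, and let $G_t$ be Cayley graphs of finite groups on three generators, with girth tending to infinity. With $B_t=0$ the events $\mathcal B_e^L$ are empty, so Lemma~\ref{lemma:formula} gives $\beta(1)=\lim_t\dim Z(E_t)/n=2$. Now let $B_t$ consist of the cycles that use only the first two generators. This family is symmetric, and $\dim B_t=n+o(n)$, so $h_t(1)\to1<\beta(1)$.

Theorem~\ref{theo:final} remains true for homology with rational coefficients. Lemma~\ref{lemma:formula} holds over any field and gives the upper bounds. For the lower bounds, let $B_t$ be a rational space of boundaries and reduce the lattice $B_t\cap\mathbb Z^{E_t}$ modulo $2$. The quotient of $\mathbb Z^{E_t}$ by this lattice is free, so the reduction is a binary family with the same rate and the same symmetries. The rank of any set of edges can only drop under reduction, so by \eqref{eq:dim} the same is true of its homology.

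We have not proved the exact formula in odd characteristic. There a boundary may take different nonzero values along a path, and the last step of the proof of Theorem~\ref{theo:exact} does not apply as it stands.

\end{document}
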